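\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the stationary set estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich for oscillatory integrals with semialgebraic phases.
The idea is to rearrange stationary sets into down-sets and to bound a second difference of their volume.
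The only outside result needed is the Tarski--Seidenberg theorem.
\end{abstract}

\maketitle

\section{Statement of the main result}

The purpose of this note is to give an elementary proof of the following theorem of Basu, Guo, Zhang and Zorin-Kranich \cite[Theorem 1.1]{BGZZ}.
We write $e(t)=e^{2\pi i t}$, and $|\cdot|$ for Lebesgue measure.

\begin{thm}[Stationary set estimate]\label{thm:main}
For all $d,k\ge 1$ there is a constant $C_{d,k}$ such that every bounded semialgebraic function $Q:[0,1]^d\to\R$ of complexity at most $k$ satisfies
\begin{equation}\label{eq:main}
\Big|\int_{[0,1]^d} e(Q(\xi))\,d\xi\Big|
\le C_{d,k}\,\sup_{\mu\in\R}\big|\{\xi\in[0,1]^d:\mu\le Q(\xi)\le\mu+1\}\big|.
\end{equation}
\end{thm}

Apart from the Tarski--Seidenberg theorem, our proof uses Fubini's theorem, the factorization of polynomials in one variable, and the equivalence of norms on a finite-dimensional space.
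The normalization of $e$ is immaterial: for $e^{it}$, apply the theorem to $Q/2\pi$ and cover an interval of length $2\pi$ by seven unit intervals.

\subsection{Comparison to previously known arguments}

The proof in \cite{BGZZ} is the only earlier one that we know.
It first writes the integral in \eqref{eq:main} as a constant multiple of $\int m(t)e(t)\,dt$, where $m(t)$ is the measure of the stationary set at height $t$.
We keep this step.
It then shows that $m$ has $O_{d,k}(1)$ intervals of monotonicity.
The difficulty is that $m$ need not be semialgebraic, and it is overcome by two deep results: the theorem of Cluckers and Miller \cite{CM} that constructible functions are stable under integration, which rests on subanalytic preparation, and the o-minimality of $\R_{\mathrm{an},\exp}$ \cite{DMM}.
The authors point out that their argument is no easier for polynomial $Q$.

We use neither of these results, and every set in our proof to which we apply algebraic geometry is semialgebraic.
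We do not recover the monotonicity statement, which is stronger than Theorem~\ref{thm:main} requires.

For other classes of phases, oscillatory integrals have been bounded by measures of sublevel sets using direct analytic arguments.
See Bruna, Nagel and Wainger \cite{BNW} and Green \cite{Green} for convex phases, and Greenblatt \cite{Greenblatt} for a method based on integration along rays.

\subsection{A few remarks on the proof}

Put $\Delta f(t)=f(t+\frac12)-f(t)$.
Since $e(t+\frac12)=-e(t)$, it is enough to show that
\begin{equation}\label{eq:second}
\int_\R|\Delta^2m(t)|\,dt\lesssim_{d,k}\sup m.
\end{equation}
We replace the stationary sets by down-sets $V_t$ of the same measure (Lemma~\ref{lem:compress}).
Away from boundedly many values of $t$, such sets cannot move quickly (Lemma~\ref{lem:doubling}).
As a result, the functions
\[
m_+(t)=|V_{t+1/2}\setminus V_t|,\qquad m_-(t)=|V_t\setminus V_{t+1/2}|,
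\]
whose difference is $\Delta m$, are on average $O(R^{-1}\sup m)$ at distance $R$ from the exceptional values.
This alone would lose a logarithm: for $V_t=(0,t)\times(0,1/t)$, $t\ge1$, one has $m=1$ and $m_\pm(t)=1/(2t+1)$.
But $m_+$ and $m_-$ are again volumes of slices of semialgebraic sets, so the argument can be repeated.
This improves $R^{-1}$ to $R^{-2}$, which is integrable at infinity.

Several of the ingredients are familiar.
Our rearrangement is a one-sided Steiner symmetrization, known in combinatorics as compression; see Bollob\'as and Leader \cite{BL}.
Dividing the line according to the distance from the complex roots of a polynomial is a standard device; see Carbery, Ricci and Wright \cite{CRW}.
Lemma~\ref{lem:doubling} is in the spirit of the Yomdin--Gromov lemma \cite{Gromov}.
It is also an analogue, for sets, of the bounds on logarithmic derivatives of semialgebraic functions of one variable in Hao, Wang and Zhang \cite{HWZ}, who likewise exploit that the length of a one-dimensional section is semialgebraic.
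Shifts of a semialgebraic set are compared by counting boundary points on lines in \cite[Section 4]{BGZZ}, and we do the same in Proposition~\ref{prop:difference}.
What appears to be new is the use of compression to control volumes in semialgebraic families, and its iteration.

\section{Bounding oscillatory integrals by second differences of volumes}

This section contains the whole proof of Theorem~\ref{thm:main}.
Implicit constants depend only on $d$ and $k$ unless indicated otherwise.

Following \cite{BGZZ}, we call $S\subset\R^n$ \emph{semialgebraic of complexity $\le k$} if it is a finite union of sets of the form $\{P_0=0,\ P_1>0,\dots,P_\ell>0\}$, where the description uses at most $N$ real polynomials altogether, each of degree at most $D$, with $N,D\ge1$ and $ND\le k$.
The complexity of a function is that of its graph.

For $U\subset\R\times\R^d$ and $t\in\R$, let $U_t=\{x\in\R^d:(t,x)\in U\}$.
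If $U$ is semialgebraic of complexity $\le k$, we call $t\mapsto|U_t|$ a \emph{volume function of complexity $\le k$}.
A set $E\subset(0,\infty)^d$ is a \emph{down-set} if $y\in E$ whenever $x\in E$ and $0<y_i\le x_i$ for all $i$.

\subsection{Two facts from real algebraic geometry}

The first fact is the Tarski--Seidenberg theorem, see \cite[Proposition 2.2.4]{BCR} or \cite[Theorem 14.16]{BPR}.
The uniform version stated here follows from the qualitative one by regarding the coefficients as extra variables.

\begin{thm}[Tarski--Seidenberg]\label{thm:TS}
Suppose that $S\subset\R^n$ is defined by a formula built from at most $N$ real polynomial equations and inequalities of degree at most $N$, using Boolean operations and at most $N$ quantifiers over $\R$.
Then $S$ is semialgebraic of complexity $O_{n,N}(1)$.
\end{thm}

The second fact comes straight from the definition.

\begin{lem}[Boundary polynomial]\label{lem:boundary}
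If $S\subset\R^n$ has complexity $\le k$, then there is a nonzero polynomial $P$ of degree $\le k$ such that $\one_S$ is constant on every connected subset of $\{P\ne0\}$.
In particular, if $n=1$, then $S$ is the union of a finite set and at most $k+1$ disjoint open intervals.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Let $P$ be the product of the nonzero polynomials in the description of $S$.
None of them changes sign on a connected subset of $\{P\neq0\}$.
\end{proof}

\subsection{Compression to down-sets}

\begin{lem}[Compression]\label{lem:compress}
Let $U\subset\R\times\R^d$ have complexity $\le k$.
Then there is a semialgebraic set $V\subset\R\times(0,\infty)^d$ of complexity $O(1)$ such that, for every $t$, the slice $V_t$ is a down-set and $|V_t|=|U_t|$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
For $1\le i\le d$, let $\ell_i(t,x)\in[0,\infty]$ be the length of the section
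\[
\{u\in\R:(x_1,\dots,x_{i-1},u,x_{i+1},\dots,x_d)\in U_t\}.
\]
It does not depend on $x_i$. Define
\[
T_iU=\{(t,x):0<x_i<\ell_i(t,x)\}.
\]
By Fubini's theorem, $|(T_iU)_t|=|U_t|$ for every $t$.

Each section has complexity $\le k$.
By Lemma~\ref{lem:boundary}, the inequality $x_i<\ell_i(t,x)$ therefore holds if and only if there are real numbers $p_0\le q_0\le\dots\le p_k\le q_k$ such that $\sum_j(q_j-p_j)>x_i$ and every open interval $(p_j,q_j)$ lies in the section.
So $T_iU$ has complexity $O(1)$, by Theorem~\ref{thm:TS}.

Call a set \emph{$j$-monotone} if it lies in $\{x_j>0\}$ and is closed under replacing $x_j$ by a smaller positive number.
Clearly $T_iU$ is $i$-monotone.
If $U$ is $j$-monotone for some $j\ne i$, then $\ell_i$ vanishes for $x_j\le0$ and is nonincreasing in $x_j>0$, so $T_iU$ is still $j$-monotone.
Hence $V=T_d\cdots T_1U$ is $j$-monotone for every $j$, which means that its slices are down-sets.
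\end{proof}

\subsection{Slow variation of down-sets}

In the next lemma, $2V_t$ denotes the dilate $\{2x:x\in V_t\}$.

\begin{lem}[Doubling]\label{lem:doubling}
Let $V\subset\R\times(0,\infty)^d$ have complexity $\le k$, and suppose that every $V_t$ is a down-set.
Then there are a nonempty set $\Sigma\subset\C$ with $O(1)$ points and a constant $\epsilon=\epsilon(d,k)\in(0,1]$ such that
\[
V_s\subset 2V_t\qquad\text{whenever } |s-t|<\epsilon\dist(t,\Sigma).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
Let $P(t,x)=\sum_{|\alpha|\le k}a_\alpha(t)x^\alpha$ be the polynomial that Lemma~\ref{lem:boundary} assigns to $V$.
Let $\Sigma$ consist of $0$ and the complex roots of those $a_\alpha$ that are not identically zero.
By equivalence of norms, there is $\kappa=\kappa(d,k)>0$ such that
\begin{equation}\label{eq:norms}
\max_{u\in[1/2,1]^d}\Big|\sum_{|\alpha|\le k}b_\alpha u^\alpha\Big|\ge\kappa\sum_{|\alpha|\le k}|b_\alpha|
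\end{equation}
for all real $b_\alpha$.
Choose $\epsilon\in(0,1]$ with $(1+\epsilon)^k-1\le\kappa/2$.

Suppose that $|s-t|<\epsilon\dist(t,\Sigma)$, so in particular $t\notin\Sigma$, and let $\tau$ lie in the closed interval between $s$ and $t$.
If $a_\alpha\not\equiv0$, then $a_\alpha(\tau)/a_\alpha(t)=\prod_z\big(1+\frac{\tau-t}{t-z}\big)$, where $z$ runs over the at most $k$ roots of $a_\alpha$, counted with multiplicity.
Consequently, for every $\alpha$,
\begin{equation}\label{eq:coeff}
|a_\alpha(\tau)-a_\alpha(t)|\le\tfrac\kappa2\,|a_\alpha(t)|.
\end{equation}

Now let $x\in V_s$ and put $M=\sum_\alpha|a_\alpha(t)|x^\alpha>0$.
Applying \eqref{eq:norms} with $b_\alpha=a_\alpha(t)x^\alpha$, we find $y$ such that $x_i/2\le y_i\le x_i$ for all $i$ and $|P(t,y)|\ge\kappa M$.
By \eqref{eq:coeff}, we have $|P(\tau,y)-P(t,y)|\le\kappa M/2$.
Thus $P$ has no zero on the segment from $(s,y)$ to $(t,y)$, and $\one_V$ is constant on it.
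Since $V_s$ and $V_t$ are down-sets,
\[
x\in V_s\ \Longrightarrow\ y\in V_s\ \Longrightarrow\ y\in V_t\ \Longrightarrow\ x/2\in V_t.\qedhere
\]
\end{proof}

The two lemmas combine into a statement that can be iterated.

\begin{prop}[Differences of volume functions]\label{prop:difference}
Let $m$ be a bounded volume function of complexity $\le k$.
Then $\Delta m=m_+-m_-$, where $m_+$ and $m_-$ are bounded volume functions of complexity $O(1)$ with the following property.
There are a nonempty set $\Sigma\subset\C$ with $O(1)$ points and a constant $c=c(d,k)\in(0,1]$ such that
\begin{equation}\label{eq:difference}
\int_J|\Delta m|\le\int_J(m_++m_-)\lesssim\inf_Jm
\end{equation}
for every interval $J\subset\R$ satisfying
\begin{equation}\label{eq:whitney}
1\le|J|\le c\dist(J,\Sigma).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:difference}]
By Lemma~\ref{lem:compress}, we can write $m(t)=|V_t|$, where $V$ has complexity $O(1)$ and its slices are down-sets.
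Put
\[
m_+(s)=|V_{s+1/2}\setminus V_s|,\qquad m_-(s)=|V_s\setminus V_{s+1/2}|.
\]
These are volume functions of complexity $O(1)$, they are bounded by $\sup m$, and $\Delta m=m_+-m_-$.
Take $\Sigma$ and $\epsilon$ from Lemma~\ref{lem:doubling} applied to $V$, and let $c=\epsilon/2$.

Let $J$ satisfy \eqref{eq:whitney}, and fix $t\in J$.
For $s\in J$, both $s$ and $s+\frac12$ are at distance less than $2|J|\le\epsilon\dist(t,\Sigma)$ from $t$.
Hence $V_s$ and $V_{s+1/2}$ are contained in $2V_t$, and Fubini's theorem gives
\[
\int_J(m_++m_-)=\int_{2V_t}\big|\{s\in J:\one_V(s+\tfrac12,x)\ne\one_V(s,x)\}\big|\,dx.
\]
Let $P$ be the polynomial that Lemma~\ref{lem:boundary} assigns to $V$.
For almost every $x$, the polynomial $P(\cdot,x)$ is not identically zero, and so it has $O(1)$ real roots.
If $\one_V(s+\frac12,x)\ne\one_V(s,x)$, then $[s,s+\frac12]$ contains one of these roots.
The integrand on the right is therefore $O(1)$ almost everywhere, and the integral is $O(|2V_t|)=O(m(t))$.
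As $t\in J$ was arbitrary, \eqref{eq:difference} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let
\[
m(t)=\big|\{\xi\in[0,1]^d:t\le Q(\xi)\le t+\tfrac12\}\big|,\qquad L=\sup m.
\]
Then $L$ is at most the supremum in \eqref{eq:main}.
The function $m$ is integrable, with integral $\frac12$, and by Theorem~\ref{thm:TS} it is a volume function of complexity $O(1)$.
Fubini's theorem gives
\[
\int_\R m(t)e(t)\,dt=\int_{[0,1]^d}\int_{Q(\xi)-1/2}^{Q(\xi)}e(t)\,dt\,d\xi=\frac1{\pi i}\int_{[0,1]^d}e(Q(\xi))\,d\xi.
\]
For integrable $f$ we have $\int\Delta f(t)e(t)\,dt=-2\int f(t)e(t)\,dt$.
Using this twice, we get
\[
\Big|\int_{[0,1]^d}e(Q(\xi))\,d\xi\Big|\le\frac\pi4\int_\R|\Delta^2m|,
\]
so it remains to prove \eqref{eq:second}.

Apply Proposition~\ref{prop:difference} to $m$, and then to each of the resulting functions $m_+$ and $m_-$.
Let $\Sigma$ be the union of the three exceptional sets, and let $c$ be the smallest of the three constants.
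If $J$ satisfies \eqref{eq:whitney}, then \eqref{eq:difference} holds on $J$ for all three functions, and therefore
\begin{equation}\label{eq:gain}
\int_J|\Delta^2m|
\le\int_J|\Delta m_+|+\int_J|\Delta m_-|
\lesssim\inf_Jm_++\inf_Jm_-
\le\frac1{|J|}\int_J(m_++m_-)
\lesssim\frac L{|J|}.
\end{equation}

To sum these bounds, put $\rho(t)=\frac c2\dist(t,\Sigma)$ for $t\in\R$.
For each $R>0$, the set $\{\rho<R\}$ is covered by $O(1)$ intervals of length $R$.
Since $|\Delta^2m|\le2L$, the set $\{\rho<1\}$ contributes $O(L)$ to the integral in \eqref{eq:second}.
For $j\ge0$, cover $\{2^j\le\rho<2^{j+1}\}$ by $O(1)$ intervals $J$ of length $2^j$, each of which meets this set.
These intervals satisfy \eqref{eq:whitney}, because $\dist(J,\Sigma)\ge2^{j+1}/c-2^j\ge2^j/c$.
By \eqref{eq:gain},
\[
\int_\R|\Delta^2m|\lesssim L+\sum_{j\ge0}2^{-j}L\lesssim L.
\]
This proves \eqref{eq:second}, and with it Theorem~\ref{thm:main}.
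\qed

\begin{rem}
The proof did not use that $Q$ is bounded, and it applies without change when $[0,1]^d$ is replaced by any semialgebraic set of finite measure and complexity $\le k$.
If $a\ge0$ is integrable on $\R^d$ and both $a$ and $Q$ are semialgebraic of complexity $\le k$, we may take the set $\{(\xi,u):0<u<a(\xi)\}\subset\R^{d+1}$ and obtain
\[
\Big|\int_{\R^d}e(Q(\xi))a(\xi)\,d\xi\Big|\lesssim\sup_{\mu\in\R}\int_{\{\mu\le Q\le\mu+1\}}a(\xi)\,d\xi.
\]
\end{rem}

\end{document}
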